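# Optimal anonymous estimation of moments of magnetic fields with a quantum sensing network

Claude

*Autonomous unpublished manuscript*

## Abstract

A quantum sensing network can measure the average of $L$ distant fields at the Heisenberg limit while revealing nothing else. For higher moments, the known anonymous protocol converges more slowly than the standard quantum limit. We give a protocol for the $k$-th moment whose entire quantum state depends on that moment alone, up to trace distance $\varepsilon$, for any $L\ge2$. Suppose that the fields are bounded by $\Omega$ and each is probed for a time $T$. If $\Omega T\gg\ln(L/\varepsilon)$, the worst-case error approaches $\pi k\Omega^{k-1}/(LT)$. This is optimal, constant included, even among protocols without anonymity. We also determine the cost of stronger anonymity. For $k\ge2$ and $\varepsilon\le1/L$, the best nontrivial error is of order $n^{k-1}/(LT^k)$, where $(\Omega T/n)^n=\varepsilon$ and, for even $k$, we assume $n\le L^{1/k}\Omega T$. Finally, perfect anonymity rules out Heisenberg scaling in $L$ for $k=2$, and rules out estimation altogether for $k\ge3$.

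## I. Introduction

Entanglement is useful both for keeping secrets and for measuring. Shared among $L$ sensors, it lowers the error of the average field from the standard quantum limit $L^{-1/2}$ to the Heisenberg limit $L^{-1}$ [1,2]. When the fields are personal data, as in biomagnetism, the network should disclose the agreed statistic and nothing more.

Shettell *et al.* achieved this with Greenberger-Horne-Zeilinger (GHZ) states [3]. Later work characterized private states [4], proved composable security [5], hid the participants [6], and demonstrated the scheme [7]. Recently, Spencer *et al.* combined Heisenberg scaling with differential privacy [8]. All these results concern linear functions of the fields.

Variance, skewness and kurtosis are nonlinear. Qian *et al.* obtained Heisenberg scaling for analytic functions, but their first step estimates every local field [9]. Kasai, Takeuchi, Matsuzaki and Tokura gave an anonymous protocol for the moments [10], which to our knowledge has not been improved. Its error falls as $L^{-1/3}$ for $k=1,2$ and as $L^{-1/5}$ for $k=3,4$. It needs $1.7\times10^9$ sensors to find the second moment to 1%, and its security guarantee is a Cramér-Rao bound on single fields.

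Here we let each sensor write $\omega_l^k$ directly into the phase of a shared entangled state, without measuring its field $\omega_l$. The resulting protocol reaches the Heisenberg limit with exponentially small leakage, and remains anonymous when the source of entanglement is dishonest. We then prove matching lower bounds for arbitrary adaptive protocols.

Several of our tools are known. Quantum signal processing [11,12] has been used to compute nonlinear functions inside a sensor [13], and engineered phase shifts have been combined with GHZ states in parallel estimation algorithms [14]. We use the sine state of Ref. [15], the Fourier argument of Ref. [16], and zero-sum keys as in Ref. [17]. Our lower bounds are in the spirit of the polynomial method [18]. The new results are the anonymous protocol, the trade-off between leakage, time and error, and the impossibility of perfect anonymity.

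Section II explains how one qubit acquires a nonlinear phase. Section III gives the protocol, Sec. IV analyzes it, and Sec. V concludes. The longer proofs are in the Appendix.

## II. Magnetic-field sensing with a controlled qubit

### A. Dynamics under a pulse sequence

A qubit in a field $\omega$ has the Hamiltonian $\omega\hat\sigma_z/2$, with $\hbar=1$. Exposure for a time $\Delta t$ applies $\hat U=e^{-i\theta\hat\sigma_z/2}$, where $\theta=\omega\Delta t$.

Call $F(\theta)=\sum_{|\nu|\le d}F_\nu e^{i\nu\theta}$ *admissible of degree $d$* if $|F(\theta)|\le1$ for all real $\theta$. For every such $F$ there are single-qubit unitaries $\hat R_0,\dots,\hat R_{2d}$, independent of $\theta$, such that

$$\langle0|\hat R_{2d}\hat U\hat R_{2d-1}\cdots\hat U\hat R_0|0\rangle=F(\theta).\tag{1}$$

This follows from Theorems 3 and 4 of Ref. [12], applied to the polynomial $e^{id\theta}F(\theta)$ in $e^{i\theta}$, because $\hat U=e^{-i\theta/2}\hat\sigma_x\,\mathrm{diag}(e^{i\theta},1)\,\hat\sigma_x$. The total exposure is $2d\Delta t$.

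### B. Encoding a power of the field

We need $F(\theta)\approx e^{i\mu\theta^k}$ for real $\mu$. Appendix A proves two approximations. The first will give the optimal dependence on the leakage, and the second the optimal constant.

**Lemma 1.** Let $a\ge1$ be an integer and $|\mu|\le a(2/\pi)^k\ln2$. There is an admissible $F$ of degree $14a$ with
$$|F(\theta)-e^{i\mu\theta^k}|\le2(4\theta)^{2a}\qquad(|\theta|\le\pi/2).$$

**Lemma 2.** Let $0<\alpha\le1/4$ and $|\mu|\le(1-2\alpha)d/\{k[(1+\alpha)\pi]^{k-1}\}$. There is an admissible $F$ of degree $d$ with
$$|F(\theta)-e^{i\mu\theta^k}|\le Ce^{-cd}\qquad(|\theta|\le(1-\alpha)\pi),$$
where $C,c>0$ depend only on $\alpha$.

## III. Anonymous estimation protocol

### A. Definitions and model

There are $L\ge2$ sites with unknown fields $\omega_l\in[-\Omega,\Omega]$. The target is
$$m_k=\frac SL,\qquad S=\sum_{l=1}^L\omega_l^k .$$
The *uncertainty* $\delta$ of an estimate $\tilde m$ is the supremum of $[\mathbb E(\tilde m-m_k)^2]^{1/2}$ over all field configurations. The exposure at each site, summed over qubits and repetitions, is at most $T$. We write $\tau=\Omega T$ and assume $\tau\ge1$.

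As in Ref. [10], operations are noiseless and there are three roles.

1. **The distributer** prepares an entangled state of $L$ registers, each of dimension $D$.
2. **The sensor holders** each receive one register and own one sensor qubit. Only the sensor qubit feels the field. They hold secret keys $K_l\in\mathbb Z_{2D}$, uniformly random subject to $\sum_lK_l=0$.
3. **The controller** collects the registers and measures them.

The eavesdropper, Eve, may control the distributer, the controller, and all holders outside an honest set $\mathcal H$. She supplies any state of the honest registers, possibly entangled with her memory. After the sensing she obtains all registers and all sensor qubits. She cannot see the honest keys or enter an honest site during the sensing.

The protocol is **$\varepsilon$-anonymous** if, for every such attack, changing the honest fields at fixed $S_{\mathcal H}=\sum_{l\in\mathcal H}\omega_l^k$ changes Eve's state by at most $\varepsilon$ in trace distance.

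For lower bounds we allow more and demand less. A *general protocol* is a finite sequence of exposures and field-independent joint operations, followed by any measurement. Ancillas, finite-outcome intermediate measurements, feed-forward, and random mixtures of protocols are allowed. The exposure bound must hold on every branch.

The *output* of such a protocol is $\varepsilon$-anonymous if any two configurations with equal $m_k$ give distributions of $\tilde m$ within total variation distance $\varepsilon$. Let $\delta_*(\varepsilon)$ be the infimum of $\delta$ over general protocols with this property. Every $\varepsilon$-anonymous protocol has an $\varepsilon$-anonymous output.

### B. Protocol

For $\lambda>0$ and $j=1,\dots,D$, define
$$\kappa=\frac{2\lambda}{D+1},\qquad\lambda_j=\kappa j-\lambda,\qquad c_j=\sqrt{\frac2{D+1}}\sin\frac{\pi j}{D+1}.$$
Take $D$ large enough that $\beta\equiv\kappa L\Omega^k\le1$. Either lemma, with $\mu=\lambda_j/\Delta t^k$, supplies admissible functions $F_j$ of a common degree $d$ such that

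$$|F_j(\omega\Delta t)-e^{i\lambda_j\omega^k}|\le\eta\qquad(|\omega|\le\Omega).\tag{2}$$

The values of $\lambda$, $d$, $\Delta t$ and $\eta$ are fixed in Sec. IV B.

> **Init:** Choose $k,\lambda,D,d,\Delta t$ with $2d\Delta t\le T$.
>
> **Goal:** The controller obtains an estimate of $m_k$.
>
> 1. The distributer prepares $\sum_jc_j|j\rangle^{\otimes L}$ and sends one register to each holder.
> 2. Holder $l$ applies $|j\rangle\mapsto e^{i\pi K_lj/D}|j\rangle$.
> 3. Each holder prepares the sensor qubit in $|0\rangle$ and runs sequence (1). The pulses are controlled by the register, so that $F_j$ is realized on $|j\rangle$.
> 4. The holders send their registers to the controller.
> 5. The controller measures the POVM $|\varphi\rangle\langle\varphi|\,d\varphi/2\pi$, where $|\varphi\rangle=\sum_je^{ij\varphi}|j\rangle^{\otimes L}$.
> 6. The controller clips $\sin\varphi$ to $[-\sin\beta,\sin\beta]$, takes the arcsine, and divides by $\kappa L$. The result is $\tilde m$.

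The protocol is run once. It needs no prior estimate of the moment.

## IV. Analysis of the estimation protocol

### A. Properties

We compare step 3 with an ideal step that applies $|j\rangle\mapsto e^{i\lambda_j\omega_l^k}|j\rangle$ and leaves the sensor qubit in $|0\rangle$. Both are diagonal in the register basis. For any purified input, the overlap of the two outputs is therefore a convex combination of products
$$\prod_lF_{j_l}(\omega_l\Delta t)\,e^{-i\lambda_{j_l}\omega_l^k}.$$
Each factor has modulus at most 1 and is within $\eta$ of 1. The overlap is thus within $L\eta$ of 1, and

$$\big\||\psi_{\rm real}\rangle-|\psi_{\rm ideal}\rangle\big\|\le\frac{\varepsilon_0}2,\qquad\varepsilon_0\equiv\sqrt{8L\eta}.\tag{3}$$

#### 1. Correctness

The key phases cancel on $|j\rangle^{\otimes L}$. Up to a global phase, the ideal state is $\sum_jc_je^{ij\kappa S}|j\rangle^{\otimes L}$. It gives
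$$\mathbb E\cos(\varphi-\kappa S)=\sum_jc_jc_{j+1}=\cos\frac{\pi}{D+1},$$
so that $\mathbb E|e^{i\varphi}-e^{i\kappa S}|^2\le\pi^2/(D+1)^2$.

Since $|\kappa S|\le\beta$, clipping cannot increase $|\sin\varphi-\sin\kappa S|$. The arcsine has slope at most $1/\cos\beta$ on the clipped range. The ideal uncertainty is therefore at most $\pi/(2\lambda L\cos\beta)$.

The root-mean-square error in a state $|\psi\rangle$ is $\|\hat E^{1/2}|\psi\rangle\|$, where $\hat E$ is the integral of $(\tilde m-m_k)^2$ against the POVM. Because $\|\hat E^{1/2}\|\le2\Omega^k$, Eq. (3) gives

$$\delta\le\frac{\pi}{2\lambda L\cos\beta}+\Omega^k\varepsilon_0.\tag{4}$$

#### 2. Anonymity

Given the dishonest keys, the honest keys are uniform subject to a known sum. Averaging step 2 over them removes the matrix element $|\mathbf j\rangle\langle\mathbf j'|$ of the honest registers unless all the differences $j_l-j'_l$ agree modulo $2D$. These differences have modulus less than $D$, so they must then equal one integer $J$.

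The ideal step multiplies each surviving element by $e^{i\kappa JS_{\mathcal H}}$. Eve's ideal state therefore depends on the honest fields only through $S_{\mathcal H}$, whatever input she chose. Applying Eq. (3) to each of two configurations shows that **the protocol is $\varepsilon_0$-anonymous**. No verification of the distributed state is needed.

An accurate moment can itself disclose one field to someone who knows all the others. Ref. [8] prevents this for averages by adding noise. The same idea works here, using the Laplace mechanism split into gamma variables [19].

Fix $\gamma>0$. Each holder additionally applies $|j\rangle\mapsto e^{i\lambda_jz_l}|j\rangle$. The secret number $z_l$ is the difference of two independent gamma variables of shape $2/L$ and scale $b=2\Omega^k/\gamma$. Eve's ideal state then depends only on $S_{\mathcal H}+\sum_{l\in\mathcal H}z_l$.

If $|\mathcal H|\ge L/2$, this noise is a Laplace variable of scale $b$ plus an independent variable. One field changes $S_{\mathcal H}$ by at most $2\Omega^k$, so it changes any ideal probability by at most a factor $e^\gamma$. By Eq. (3), the real probabilities $P,P'$ of any of Eve's outcomes before and after the change obey

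$$P\le e^\gamma(P'+\varepsilon_0).\tag{5}$$

This is differential privacy. The total noise has mean zero and variance $4b^2$. By the triangle inequality, it adds at most $2b/(L\cos\beta)\le8\Omega^k/(\gamma L)$ to Eq. (4).

### B. Evaluation of the uncertainty of moments

For $0<\varepsilon<1$, let $n>\tau$ be the unique solution of $(\tau/n)^n=\varepsilon$. The same quantity governs Hamiltonian simulation [20], and
$$n=\Theta\!\left(\tau+\frac{\ln(1/\varepsilon)}{\ln[e+\ln(1/\varepsilon)/\tau]}\right).$$

Use Lemma 1 with
$$a=\lceil2n\rceil\le3n,\qquad\Delta t=\frac T{28a},\qquad\lambda=\frac{T^k\ln2}{(14\pi)^ka^{k-1}}.$$
Then $|\theta|\le\tau/(28a)$, so Eq. (2) holds with $\eta=2[\tau/(7a)]^{2a}$. Hence
$$\varepsilon_0=4\sqrt L\,[\tau/(7a)]^a\le4\cdot7^{-a}\sqrt L\,\varepsilon^2 .$$
For $\varepsilon\le1/L$, this is at most $\varepsilon$ and at most $1/(aL)$. Since $\lambda\Omega^k\le a$ and $\cos\beta>1/2$, Eq. (4) gives $\delta\le(\pi+1)/(\lambda L)$. We have shown the following.

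**Result 1.** For $0<\varepsilon\le1/L$, the protocol is $\varepsilon$-anonymous with
$$\delta\le2\cdot132^k\,\frac{n^{k-1}}{LT^k}.$$
Each holder needs $O(\log(Ln))$ qubits and $O(n)$ register-controlled pulses.

This constant is far from optimal. When $\tau$ is large compared with $\ln(L/\varepsilon)$, Lemma 2 gives the exact one. Fix $\alpha$ and choose
$$\Delta t=\frac{(1-\alpha)\pi}\Omega,\qquad d=\Big\lfloor\frac T{2\Delta t}\Big\rfloor,\qquad\lambda=(1-2\alpha)\Big(\frac{1-\alpha}{1+\alpha}\Big)^{k-1}\frac{d\Delta t}{k\Omega^{k-1}}.$$
Now $\varepsilon_0\le\sqrt{8CL}\,e^{-cd/2}$ with $d=\Theta(\tau)$. If $\tau/\ln(L/\varepsilon)\to\infty$, then eventually $\varepsilon_0\le\varepsilon$. Also $L\tau\varepsilon_0\to0$ and $d\Delta t/T\to1/2$.

Insert these values in Eq. (4), take $D$ so large that $\beta\to0$, and finally let $\alpha\to0$. This proves the first half of the next result. Appendix C proves the second half.

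**Result 2.** Fix $k\ge1$ and let $\Omega T/\ln(L/\varepsilon)\to\infty$. The protocol is $\varepsilon$-anonymous with
$$\delta\le(1+o(1))\frac{\pi k\Omega^{k-1}}{LT}.$$
Every general protocol, anonymous or not, has $\delta\ge(1-o(1))\,\pi k\Omega^{k-1}/(LT)$.

Variance, skewness and kurtosis follow from separate runs for $k=1,\dots,4$ with independent keys. The exposures and leakages add, and up to that leakage only these four moments are disclosed.

### C. Limits on anonymous estimation

The factor $n^{k-1}$ in Result 1 is unavoidable. The idea is that outcome probabilities are analytic in the fields, so anonymity on the allowed range forces approximate anonymity up to fields of size $R\sim n/T$. At such a field, a change $\Delta S$ corresponds to a field change of only $\Delta S/(kR^{k-1})$, which a time $T$ may be too short to resolve. Appendix D gives the proof.

**Result 3.** Let $k\ge2$ and $0<\varepsilon<1$. Put $\bar n=n$ for odd $k$, and $\bar n=\min\{n,L^{1/k}\tau\}$ for even $k$. Then
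$$\delta_*(\varepsilon)\ge c_k\min\Big\{\Omega^k,\frac{\bar n^{\,k-1}}{LT^k}\Big\},$$
where $c_k>0$ depends only on $k$.

The constant estimate $\tilde m=0$ has uncertainty $\Omega^k$. For $\varepsilon\le1/L$, Results 1 and 3 therefore give

$$\delta_*(\varepsilon)=\Theta_k\!\left(\min\Big\{\Omega^k,\frac{n^{k-1}}{LT^k}\Big\}\right).\tag{6}$$

Equation (6) holds for all odd $k\ge3$, and for even $k$ whenever $n\le L^{1/k}\tau$. Throughout this range, protecting the whole state against dishonest parties costs only a $k$-dependent factor more than protecting the output.

For $k=2$, letting $\varepsilon\to0$ in Result 3 gives
$$\delta_*(0)\ge\frac{c_2\,\Omega}{\sqrt L\,T}.$$
Perfect anonymity thus restricts the second moment to the standard quantum limit. Appendix F attains this order for every $\varepsilon>0$ with a trusted controller, so Result 3 is tight for $k=2$ and all $0<\varepsilon\le1/L$.

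For higher moments the obstruction is complete, as shown in Appendix E.

**Result 4.** Let $k\ge3$. Suppose that the output of a general protocol is perfectly anonymous when the fields range over some open interval. Then its distribution does not depend on the fields at all.

The exact privacy available for averages [3–5] therefore cannot be extended to any single moment of order three or more.

### D. Comparison with the finite-difference protocol

In Ref. [10], the number of repetitions is $N\propto L$. At small $\Delta t$, the formulas there give a bias of order $\Delta t^2$. They give a variance of order $1/(N\Delta t^{2k})$ for odd $k$, and $1/(N\Delta t^{2k-2})$ for even $k$. Optimizing $\Delta t$ yields the first row below. The other rows use Result 1 with $\varepsilon=1/L$.

| Protocol | Error, $k=1,2$ | Error, $k=3,4$ | Exposure per site |
|---|---|---|---|
| Ref. [10] | $L^{-1/3}$ | $L^{-1/5}$ | grows as a power of $L$ |
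| This work | $L^{-1}(\ln L/\ln\ln L)^{k-1}$ | $L^{-1}(\ln L/\ln\ln L)^{k-1}$ | constant |
| This work with noise, $\gamma=L^{-1/2}$ | $L^{-1/2}$ | $L^{-1/2}$ | constant |

In the last row, Eq. (5) shows that the information about any single field vanishes as $L\to\infty$, even if Eve knows all the others. This meets the security goal of Ref. [10] with a smaller error.

The state of Ref. [10] does not meet our definition of anonymity. Give half of the sites the field $u$ and half the field $v$, and then exchange the halves. All moments are unchanged, but the two final states have overlap at most $\cos^{2N}[(u-v)\Delta t/2]$. At the optimal $\Delta t$ this tends to zero.

## V. Conclusion

Every moment of a field distribution can be estimated anonymously at the Heisenberg limit. When $\Omega T\gg\ln(L/\varepsilon)$, anonymity costs nothing at leading order. Equation (6) gives the cost of smaller leakage, and zero leakage is impossible for $k\ge3$.

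The protocol asks more of the sensor holders than Ref. [10] does, since each needs a small register and controlled pulses. We have not treated decoherence. Results 3 and 4 concern the release of a single moment. For even $k\ge4$ and $n>L^{1/k}\Omega T$, our upper and lower bounds do not match.

## VI. Appendix

### A. Construction of the pulse sequences

**Proof of Lemma 1.** Put $s=\sin\theta$, $u=s^2$ and $f(s)=\exp[i\mu(\arcsin s)^k]$. The Taylor coefficients of $\arcsin s$ are nonnegative and sum to $\pi/2$. Those of $f$ therefore have absolute sum at most $e^{|\mu|(\pi/2)^k}\le2^a$. If $P$ is the part of this series of degree below $2a$, then $|P-f|\le(2u)^a$ on $[-1,1]$.

Define the window
$$W=\sum_{q=0}^{a-1}\binom{6a}q u^q(1-u)^{6a-q}\in[0,1].$$
For $q<a$,
$$\binom{6a}{q+a}\Big/\binom{6a}q=\prod_{t=1}^a\frac{6a-q-t+1}{q+t}\ge2^a .$$
Consequently,
$$(2u)^aW\le\sum_{q=0}^{a-1}\binom{6a}{q+a}u^{q+a}(1-u)^{5a-q}\le1-W .$$

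The function $F=WP$ has degree at most $14a$. It is admissible because $|F|\le W+(2u)^aW\le1$. Moreover,
$$|F-f|\le2(1-W)\le2\binom{6a}au^a\le2(16u)^a .$$
Here we used the union bound for a binomial tail, and $\binom{6a}a\le(6^6/5^5)^a$. For $|\theta|\le\pi/2$ we have $f=e^{i\mu\theta^k}$ and $u\le\theta^2$. ∎

**Proof of Lemma 2.** Put $M=\lfloor\alpha d\rfloor$, $r=\lfloor\alpha^2M/2\rfloor$ and $B=(1-\alpha)d$. We may assume $r\ge2$, since bounded $d$ is covered by enlarging $C$. With $v=\cos^2(\theta/2)$, define
$$W=\sum_{q=r}^M\binom Mq v^q(1-v)^{M-q},\qquad G=We^{i\mu\theta^k}.$$
For real $\theta$ we have $|G|\le1$. For $|\theta|\le(1-\alpha)\pi$ we have $v\ge\alpha^2$, and the Chernoff bound gives $1-W\le e^{-\alpha^2M/8}$.

For complex $\theta$ we have $|v|+|1-v|=\cosh(\mathrm{Im}\,\theta)$, so $|W|\le e^{M|\mathrm{Im}\,\theta|}$. Consider a circle of radius $h=r/B\le\alpha\pi$ around a point of $[-\pi,\pi]$. On this circle,
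$$|G|\le\exp\{Mh+|\mu|k(\pi+h)^{k-1}h\}\le e^{Bh}=e^r .$$
Cauchy's estimate then gives $|G^{(r)}|\le r!\,(eB/r)^r\le e\sqrt r\,B^r$ on $[-\pi,\pi]$.

The function $G$ vanishes to order $2r$ at $\pm\pi$. Integrating by parts $r$ times bounds its $\nu$-th Fourier coefficient by $e\sqrt r\,(B/|\nu|)^r$. The coefficients with $|\nu|>d$ thus have absolute sum at most $\eta_1=8d(1-\alpha)^r$.

Truncate the Fourier series at degree $d$ and divide by $1+\eta_1$. The result is admissible. Its error on $|\theta|\le(1-\alpha)\pi$ is at most $2\eta_1+e^{-\alpha^2M/8}\le Ce^{-cd}$. ∎

### B. Outcome probabilities of a general protocol

First consider a protocol without random mixing. Keep all measurement records and discarded systems, so that the state before the last measurement is a unit vector $|\psi(\boldsymbol\omega)\rangle$. An exposure of length $t$ multiplies each amplitude by $e^{\pm i\omega_lt/2}$. Hence $|\psi\rangle$ is a finite sum of exponentials with frequencies in $[-T/2,T/2]^L$.

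The probability $p(\boldsymbol\omega)$ of any event therefore has frequencies in $[-T,T]^L$. It lies in $[0,1]$ for *all* real fields, including those outside $[-\Omega,\Omega]$.

An entire function $f$ of exponential type at most $T$, with $|f|\le A$ on the real axis, satisfies $|f(z)|\le Ae^{T|\mathrm{Im}\,z|}$. It also satisfies Bernstein's inequality $|f'|\le AT$ on the real axis [21]. Applying these facts to $p-1/2$ and its derivatives, one variable at a time, gives

$$|p(\mathbf z)|\le e^{T\|\mathrm{Im}\,\mathbf z\|_1},\qquad|\partial_lp(\mathbf z)|\le\frac T2e^{T\|\mathrm{Im}\,\mathbf z\|_1},\qquad|\partial_l\partial_{l'}p(\boldsymbol\omega)|\le\frac{T^2}2\tag{7}$$

for complex $\mathbf z$ and real $\boldsymbol\omega$. Analyticity and these bounds survive random mixing.

### C. Lower bound in Result 2

We adapt the argument of Ref. [16]. Fix $0<\alpha<1$. Give every site the same field $x$, and let $x_0$ be the center of $I=[(1-\alpha)\Omega,\Omega]$. Clip $\tilde m$ to $\{x^k:x\in I\}$ and take its $k$-th root. On $I$, this estimates $x$ with error at most
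$$\delta'=\frac{\delta}{k[(1-\alpha)\Omega]^{k-1}}.$$
By Naimark's theorem, the new estimate is the value of a bounded observable $\hat Y$ on a unit vector $\psi(x)$ with frequencies in $[-LT/2,LT/2]$.

Fix a Schwartz function $w_0$ with $\int|w_0|^2=1$ whose Fourier transform is supported in $[-1,1]$. Put $b=\alpha LT$ and $w(x)=\sqrt b\,w_0(b(x-x_0))$. The Fourier transform $\Phi(\nu)$ of $w\psi$ is smooth and normalized, and is supported in an interval of length $(1+2\alpha)LT$. Plancherel's theorem and Wirtinger's inequality give
$$\int|w|^2\,\|(\hat Y-x)\psi\|^2dx=\int\big\|\partial_\nu(e^{i\hat Y\nu}\Phi)\big\|^2d\nu\ge\frac{\pi^2}{[(1+2\alpha)LT]^2}.$$
The left side is an averaged mean-square error, so the inequality also holds for random mixtures.

The region $x\in I$ contributes at most $\delta'^2$. Outside $I$ the error is at most $2|x-x_0|$, so that region contributes at most
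$$\frac4{b^2}\int_{|y|>\alpha^2L\tau/2}y^2|w_0(y)|^2dy=o\big((LT)^{-2}\big).$$
Let $L\tau\to\infty$ and then $\alpha\to0$. ∎

### D. Proof of Result 3

Choose units with $\Omega=1$, so that $T=\tau$. Let $\delta>0$ bound the uncertainty of a protocol with $\varepsilon$-anonymous output. We may assume $\delta\le1/12$.

**1. A test.** Let $p$ be the probability that $\tilde m>1-2\delta$. By Chebyshev's inequality,

$$p\ge\tfrac34\ \text{ if }m_k=1,\qquad p\le\tfrac14\ \text{ if }m_k=1-4\delta.\tag{8}$$

Compare the uniform configurations with fields $1$ and $(1-4\delta)^{1/k}\ge1-4\delta$. Equation (7) gives $1/2\le2L\tau\delta$, that is, $\delta\ge1/(4L\tau)$.

Put $r=n/(64\tau)$. The last bound proves the result when $r$ is below any fixed constant $r_0(k)$. We therefore assume $r\ge r_0(k)\ge2$, with $r_0$ chosen in step 4.

**2. A differential form of anonymity.** Select two sites with fields $x,y$, and fix the other fields in $[-1,1]$. The vector field
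$$X=y^{k-1}\partial_x-x^{k-1}\partial_y$$
conserves $m_k$. Its flow, started in $[-\frac12,\frac12]^2$, stays in $[-1,1]^2$ for a time $1/2$. During that time $p$ changes by at most $\varepsilon$, and Eq. (7) gives
$$|X^2p|\le2\tau^2+(k-1)\tau\le(k+1)\tau^2.$$
Taylor's theorem at flow time $t=\sqrt\varepsilon/(2\tau)$ yields
$$|Xp|\le\frac\varepsilon t+\frac{(k+1)\tau^2t}2\le\xi\equiv2k\tau\sqrt\varepsilon\qquad\text{on }[-\tfrac12,\tfrac12]^2 .$$

**3. Extension to large fields.** Put $\rho=2e^2r$ and $N=\lceil2\tau\rho\rceil$, so that $29\tau r\le N\le n/2$. For real $x_0,y_0$ with $\max\{|x_0|,|y_0|\}=1$, let $f(z)=(Xp)(zx_0,zy_0)$. By Eq. (7), $|f|\le A\equiv\tau\rho^{k-1}e^N$ for $|z|\le\rho$.

The Taylor polynomial $Q$ of $f$ of degree below $N$ obeys
$$|f-Q|\le2A(|z|/\rho)^N\qquad(|z|\le\rho/2).$$
In particular, $|Q|\le\xi+2A(2\rho)^{-N}$ on $[-\frac12,\frac12]$. By the extremal property of Chebyshev polynomials, this bound grows by at most a factor $(4r)^N$ on $[-r,r]$. On that interval, therefore,
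$$|f|\le(4r)^N\xi+4Ae^{-2N}.$$

Now $(4er)^N\le(n/\tau)^{n/2}=\varepsilon^{-1/2}$, so the first term is at most $2k\tau e^{-N}$. Also $\tau e^{-N}\le e^{-28r}$. Since the direction $(x_0,y_0)$ was arbitrary,

$$|Xp|\le(2k+4\rho^{k-1})e^{-28r}\qquad\text{on }[-r,r]^2.\tag{9}$$

**4. Concentrating the moment on one site.** A *move* changes two fields monotonically along a curve $x^k+y^k=\text{const}\ge1$ inside $[-r,r]^2$, while all other fields stay fixed in $[-1,1]$. The curve has length at most $4r$, and its tangent vector $X$ has length at least $1/2$. By Eq. (9), a move changes $p$ by at most $\zeta=O_k(r^ke^{-28r})$. Choose $r_0$ so that $2r^k\zeta\le r^{-k}/4$ for all $r\ge r_0$.

For an integer $a$ with $L/2\le a<L$, and for $s\in[0,1]$, define
$$g(a+s)=p(\underbrace{1,\dots,1}_a,s^{1/k},0,\dots,0).$$
We transform this configuration as follows.

- For odd $k$, put $R=r/2$. One move takes $(\omega_1,\omega_{a+1})$ to $((R^k+1+s)^{1/k},-R)$.
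- For even $k$, put $R=\min\{r/2,(L/2)^{1/k}\}$ and $q=\lceil R^k\rceil\le a$. Lower $\omega_{a+1},\omega_2,\dots,\omega_q$ to zero in turn, pairing each with site 1. These $q$ moves raise $\omega_1$ to $(q+s)^{1/k}$.

In both cases $R\ge1$, at most $r^k$ moves are used, and finally $R^k\le\omega_1^k\le R^k+2\le r^k$. Only $\omega_1$ depends on $s$ in the final configuration. Applying Eq. (7) to site 1 gives, for $S,S'\in[a,a+1]$,

$$|g(S)-g(S')|\le\frac{\tau|S-S'|}{2kR^{k-1}}+\frac{r^{-k}}4.\tag{10}$$

**5. Summation.** Since $4L\delta\le L/3$, the interval $[L-4L\delta,L]$ lies in $[\lceil L/2\rceil,L]$. It is covered by at most $4L\delta+1$ of the intervals $[a,a+1]$. Equations (8) and (10) imply
$$\frac12\le4L\delta\Big(\frac\tau{2kR^{k-1}}+\frac{r^{-k}}4\Big)+\frac14\le\frac{2L\tau\delta}{R^{k-1}}+\frac14 .$$
Hence $\delta\ge R^{k-1}/(8L\tau)$. Since $R\ge\bar n/(128\tau)$, restoring the units proves the result. ∎

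### E. Proof of Result 4

Let $p$ be the probability of any output event, and define $X$ as above for any two sites. Perfect anonymity gives $Xp=0$ on an open real box. By analyticity, $Xp=0$ on $\mathbb C^L$.

Fix a real $y\ne0$ and real values of the remaining fields. For small complex $x$, define
$$Y(z)=y\,[1+(x^k-z^k)/y^k]^{1/k}\qquad(|z|\le|x|).$$
Then $\frac{d}{dz}p(z,Y(z))=(Xp)/Y^{k-1}=0$. Comparing $z=x$ with $z=0$ gives
$$p(x,y)=p\big(0,\;y[1+x^k/y^k]^{1/k}\big).$$
The entire function $f(x)=p(x,y)$ thus satisfies $f(e^{2\pi i/k}x)=f(x)$ near the origin, and hence everywhere.

Since $f$ is bounded on the real axis, it is bounded on the $k$ rays whose arguments are multiples of $2\pi/k$. For $k\ge3$, these rays divide the plane into sectors of angle less than $\pi$. By the Phragmén-Lindelöf theorem [21], a function of exponential type that is bounded on the sides of such a sector is bounded inside it. Liouville's theorem now shows that $f$ is constant.

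Thus $\partial_xp=0$ for $y\neq0$, and by continuity for all $y$. The site was arbitrary, so $p$ is constant. ∎

### F. Second moment at arbitrarily small leakage

Let a trusted controller hold one register in the state $\sum_jc_j|j\rangle$, with $\lambda=T/2$. The controller also holds an auxiliary system with $L$ mutually anticommuting Pauli operators $\hat\Gamma_l$.

Coherently copy the eigenvalue of $-\hat\Gamma_l$ to $\hat\sigma_z$ of sensor $l$, and expose the sensor for a time $T/M$. Flip the sensor at time $(T/2+\lambda_j)/M$, controlled on $j$. Then undo the flip and the copy. This applies $\exp(i\lambda_j\omega_l\hat\Gamma_l/M)$ on $|j\rangle$.

Cycle through all sites $M$ times, which uses exposure $T$ per site. As $M\to\infty$, the product converges to $\exp(i\lambda_j\sum_l\omega_l\hat\Gamma_l)$, uniformly over the allowed fields. The operator $\sum_l\omega_l\hat\Gamma_l$ has eigenvalues $\pm\sqrt{Lm_2}$.

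Use the readout of Sec. IV A 1 with $\beta=\kappa\sqrt L\,\Omega\le1$. It estimates the eigenvalue with error at most $2\pi/T$. Output the square of this estimate divided by $L$. The two signs give mirror-image distributions of the estimate, so the limiting output distribution depends only on $m_2$. Its uncertainty is at most
$$\frac{2\sqrt L\,\Omega}{L}\cdot\frac{2\pi}{T}=\frac{4\pi\Omega}{\sqrt L\,T}.$$
Taking $M$ large proves $\delta_*(\varepsilon)\le4\pi\Omega/(\sqrt L\,T)$ for $k=2$ and every $\varepsilon>0$. ∎
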